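\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Oh}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Isomorphisms for varieties and ideals]{The isomorphism problem for transversal varieties and for non-radical homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz completed the classification up to isomorphism of the operator algebras obtained by compressing the $d$-shift to the complement of a radical homogeneous ideal. We remove each of the two hypotheses on the ideal. First, we consider analytic varieties that meet the unit sphere transversally, in a sense that allows singularities on the sphere. Every cone is transversal, and so is every variety after a generic dilation. Two transversal varieties have isomorphic multiplier algebras if and only if their intersections with the open ball are biholomorphic. Second, we classify the algebras of arbitrary homogeneous ideals. Here the isometry condition on the zero set must be replaced by a second order condition.
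\end{abstract}

\maketitle

\section{Introduction}

The Drury--Arveson space $H^2_d$ is the Hilbert function space on the unit ball $\B_d\subset\C^d$, $d<\infty$, whose kernel is $1/\rho$, where
\[
\rho(z,w)=1-\ip{z,w}.
\]
For a proper homogeneous ideal $I\subset\C[z]=\C[z_1,\dots,z_d]$ with zero set $V(I)$, the compressions of the coordinate multipliers to $H^2_d\ominus I$ generate a unital norm-closed algebra $\A_I$. It is universal for commuting row contractions annihilated by $I$ \cite{Pop}. Suppose that $I$ and $J$ are \emph{radical}. Hartz \cite{Har}, completing work of Davidson, Ramsey and Shalit \cite{DRS11}, proved that $\A_I\cong\A_J$ exactly when the parts of $V(I)$ and $V(J)$ in the closed balls correspond under mutually inverse linear maps. He later extended this to other unitarily invariant spaces \cite{Har17}.

The question also makes sense without homogeneity. By a \emph{variety} we mean an analytic subset $V$ of a neighbourhood of $\overline{\B_d}$. Put $V^0=V\cap\B_d$. Let $\M_V$ be the multiplier algebra of $H^2_d|_{V^0}$, and let $\A_V$ be the closure of the polynomials in $\M_V$. Thus $\A_I=\A_{V(I)}$ for radical homogeneous $I$. Under mild assumptions, isomorphic multiplier algebras come from biholomorphic varieties \cite{DRS15}. The converse can fail even for a disc whose boundary crosses itself \cite{DHS}. Apart from cones, the main positive results concern curves that are smooth and transversal at the boundary. They are due to Alpay, Putinar and Vinnikov \cite{APV}, Arcozzi, Rochberg and Sawyer \cite{ARS}, and Kerr, McCarthy and Shalit \cite{KMS}; see the survey \cite{SS}.

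Our first theorem gives the converse in every dimension, with singularities allowed on the sphere and with no boundary regularity required of the map. The notion of transversality in Definition~\ref{def:trans} is the usual one if $V$ is smooth along the sphere. It holds for all cones, and for all but countably many dilates of any variety.

\begin{thm}\label{thm:var}
Let $V$ and $W$ be transversal varieties in $\C^d$ and $\C^{d'}$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\A_V$ and $\A_W$ are isomorphic.
\item $\M_V$ and $\M_W$ are isomorphic.
\item $V^0$ and $W^0$ are biholomorphic.
\end{enumerate}
For every biholomorphism $F:V^0\to W^0$, the map $f\mapsto f\circ F$ is an invertible operator $H^2_{d'}|_{W^0}\to H^2_d|_{V^0}$, and a completely bounded isomorphism $\M_W\to\M_V$ that takes $\A_W$ onto $\A_V$.
\end{thm}

Hartz's result is the case where $V$ and $W$ are cones and $F$ is linear. Our proof does not use it.

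For homogeneous ideals that need not be radical, Kakariadis and Shalit \cite{KS}, building on \cite{DM,DRS11}, showed that bounded isomorphism amounts to similarity of the associated subproduct systems. Salomon, Shalit and Shamovich \cite{SSS} expressed this as a bi-Lipschitz condition for a metric defined by the norms of the algebras; see also \cite{SSSS}. These results leave the task of determining which linear maps qualify, which is what \cite{Har} does in the radical case. Our second theorem does this for all homogeneous ideals. For a tuple $T$ of matrices, $\|T\|$ denotes the row norm, and $(AT)_k=\sum_jA_{kj}T_j$.

\begin{thm}\label{thm:ideal}
Let $I\subset\C[z_1,\dots,z_d]$ and $J\subset\C[z_1,\dots,z_{d'}]$ be proper homogeneous ideals. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\A_I$ and $\A_J$ are isomorphic as algebras.
\item $\A_I$ and $\A_J$ are similar, and hence completely boundedly isomorphic.
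\item There are a linear map $A:\C^{d'}\to\C^d$ and a constant $C$ such that $f\mapsto f\circ A$ induces an isomorphism $\C[z]/I\to\C[z]/J$, and
\begin{equation}\label{eq:M}
\Big\|\sum_k(AT)_k(AT)_k^*-\sum_jT_jT_j^*\Big\|\le C\|T-\lambda\|^2
\end{equation}
for all commuting matrix tuples $T$ annihilated by $J$ and all $\lambda\in\C^{d'}$.
\end{enumerate}
\end{thm}

For $1\times1$ matrices, \eqref{eq:M} says that $A$ is isometric on $V(J)$. We show that this no longer suffices, even when supplemented by the corresponding condition on tangent spaces. We also show that \eqref{eq:M} is equivalent to a condition on polynomials of one explicit degree.

Section 2 introduces transversality. In Section 3 we extend biholomorphisms across the sphere. In Section 4 we join the two reproducing kernels by a path and bound its logarithmic derivative by means of a Gaussian decomposition. This proves Theorem~\ref{thm:var}. Section 5 applies the same idea to Theorem~\ref{thm:ideal}.

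\section{Transversal varieties}

A function $k(z,w)$ is \emph{sesquiholomorphic} if it is holomorphic in $(z,\bar w)$. The letters $C,c$ denote positive constants that may change from line to line. We write $B(p,r)$ for an open ball and $\|f\|_B=\sup_B|f|$. We use the standard consequences of Cartan's theorems on a ball $B$ freely \cite{GR}. Finitely generated ideals of $\Oh(B)$ are closed, and membership in them is a local property. Holomorphic functions on analytic subsets extend to $B$. By the open mapping theorem, both division and extension come with bounds on smaller balls.

A \emph{resolution} of $V$ is a proper holomorphic map $\sigma:\widehat V\to V$ from a manifold, whose components may have different dimensions, such that $\sigma^{-1}(V_{\rm reg})$ is dense and is mapped biholomorphically onto $V_{\rm reg}$. Resolutions exist by Hironaka's theorem. A function is \emph{weakly holomorphic} if it is holomorphic on the normalization, or equivalently on a resolution. If $V_1,\dots,V_n$ are the branches of $V$ at $x$, we put
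\[
\Delta_x=\bigcup_a V_a\times V_a .
\]
This is an analytic germ at $(x,x)$ when the second factor carries the conjugate complex structure.

\begin{defn}\label{def:trans}
A variety $V$ is \emph{transversal} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item For some resolution $\sigma$, the number $1$ is a regular value of $|\sigma|^2$.
\item For $x\in V\cap\partial\B_d$, a weakly holomorphic germ at $x$ that is holomorphic at the nearby points of $V^0$ is holomorphic.
\item For $x\in V\cap\partial\B_d$, a weakly holomorphic germ $u$ on $\Delta_x$ is holomorphic whenever $\rho u$ is.
\end{enumerate}
\end{defn}

Conditions (T2) and (T3) are automatic at normal points. In particular, the definition is the usual one if $V$ is smooth along the sphere.

\begin{prop}
Let $V$ be an analytic subset of $R\B_d$, where $0<R\le\infty$. Then $r^{-1}V$ is transversal for all but countably many $r\in(0,R)$. In particular, every homogeneous variety is transversal.
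\end{prop}

\begin{proof}
A real analytic function has countably many critical values, which gives (T1). For the other conditions we use Siu's primary decomposition \cite{Siu}: given a coherent sheaf, there is a locally finite family of irreducible analytic sets $Y_j$ such that the support of every non-zero germ of a section contains a branch of some $Y_j$. We apply this to $\widetilde\Oh/\Oh$, the weakly holomorphic functions modulo the holomorphic ones.

Consider this sheaf on $V$. If (T2) fails for the radius $r$, then a branch of some $Y_j$ at a point of norm $r$ misses $r\B_d$. Hence $r$ is a local minimum value of $|z|$ on the normalization of $Y_j$. A function on a second countable space has only countably many local minimum values.

For each ball $U\subset R\B_d$ with rational centre and radius, let $\Delta_U$ be the union of the sets $Y\times Y$, where $Y$ runs through the irreducible components of $V\cap U$. Each $\Delta_x$ is the germ of $\Delta_U$ for all sufficiently small $U\ni x$. If (T3) fails for the radius $r$, then $\ip{z,w}\equiv r^2$ on one of the sets $Y_j$ belonging to some $\Delta_U$. This again excludes only countably many $r$.

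The last assertion follows because a cone equals all of its dilates.
\end{proof}

Under (T1), the set $V^0$ is dense in $V\cap\overline{\B_d}$. The latter is then the character space of $\A_V$, because $V$ is cut out by functions holomorphic near $\overline{\B_d}$; see \cite[Section 5]{KMS}.

\begin{exa}\label{exa:cross}
Condition (T1) alone is not enough for Theorem~\ref{thm:var}. The varieties $V=\{4y^2=1\}$ and $W=\{y(x+y-1)=0\}$ in $\C^2$ satisfy it, and each of $V^0$ and $W^0$ consists of two disjoint discs. But the character space of $\A_W$ is connected and that of $\A_V$ is not.
\end{exa}

\section{Extension of biholomorphic maps}

We need two theorems from CR geometry, both for $n\ge2$.
\begin{enumerate}[label=(R\arabic*)]
\item A continuous CR map between strictly pseudoconvex real analytic hypersurfaces of $\C^n$ extends holomorphically to a neighbourhood \cite{PT,Pin}.
\item Let $f$ be a meromorphic map near a point of a smooth real analytic hypersurface in $\C^n$. If $f$ maps one side holomorphically into a unit ball, is continuous up to the hypersurface from that side, and maps the hypersurface into the sphere, then $f$ is holomorphic at that point \cite{Chi}; see also \cite[Theorem 2.2]{Mir}.
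\end{enumerate}
Step 3 below uses linear reflection identities in the manner of Forstneri\v c \cite{For} and Mir \cite{Mir}. Its conclusion is also a case of the continuation theorem in \cite{SV}, but for a sphere as target the direct argument is short. We write $\rho_F(z,w)=1-\ip{F(z),F(w)}$.

\begin{prop}\label{prop:ext}
Let $V$ and $W$ be transversal and let $F:V^0\to W^0$ be biholomorphic. Then $F$ extends holomorphically to a neighbourhood of $V\cap\overline{\B_d}$ in $V$. For every $x\in V\cap\partial\B_d$ there is a sesquiholomorphic germ $u$ at $(x,x)$ with
\begin{equation}\label{eq:div}
\rho_F=u\rho\ \text{ on }\Delta_x,\qquad u(x,x)>0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ be as in (T1). Put $\widehat F=F\circ\sigma$ and $\hat\rho(z,w)=\rho(\sigma z,\sigma w)$. The set $\{|\sigma|<1\}$ is relatively compact and has smooth real analytic boundary.

\emph{Step 1: continuity.} Hopf's lemma for the negative plurisubharmonic function $|\widehat F|^2-1$, together with the same argument for $F^{-1}$, gives
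\begin{equation}\label{eq:hopf}
c(1-|z|^2)\le1-|F(z)|^2\le C(1-|z|^2)\qquad(z\in V^0).
\end{equation}
A holomorphic map $g$ of the unit disc into a unit ball satisfies $|g'(0)|^2\le1-|g(0)|^2$. Hence $|d\widehat F|\le C(1-|\sigma|^2)^{-1/2}$, and by the Hardy--Littlewood lemma $\widehat F$ is continuous up to the boundary.

\emph{Step 2: generic boundary points.} Let $\Omega$ be a component of $\{|\sigma|<1\}$, of dimension $n\ge1$. If $n=1$, then $\sigma|_\Omega$ is a normalization, so $F$ lifts to a conformal map between bordered Riemann surfaces with real analytic boundaries. It extends by Schwarz reflection.

Let $n\ge2$. Choose $a\in\Omega$ with $\sigma(a)\in V_{\rm reg}$. Choose functions $g$ and $g'$, holomorphic near the closed balls, that vanish on the singular sets of $V$ and $W$ but not at $\sigma(a)$ and $\widehat F(a)$, respectively. By boundary uniqueness, $(g\circ\sigma)(g'\circ\widehat F)\ne0$ on a dense open subset of $\partial\Omega$. Call the points of this subset \emph{good}. Near a good point, $\widehat F$ restricts to a continuous CR map between strictly pseudoconvex real analytic hypersurfaces in $n$-dimensional manifolds. By (R1), $\widehat F$ is holomorphic at all good points.

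\emph{Step 3: all boundary points.} Fix $e\in\partial\Omega$. We work in a small coordinate neighbourhood of $e$, with $z=(z',z_n)$ and $\partial\hat\rho/\partial z_n\ne0$. The equation $\hat\rho(z,w)=0$ is equivalent to $z=\gamma(z',w)$, where $\gamma(a,w)$ is holomorphic in $a$ and antiholomorphic in $w$. Let $Q_w$ be the connected complex hypersurface traced by $\gamma(a,w)$ as $a$ runs through a small ball about $e'$. Let $\Omega^-$ be the side $|\sigma|>1$. By the Cauchy--Schwarz inequality, $Q_z\subset\Omega^-$ for $z\in\Omega$. The map $\kappa(w)=\gamma(w',w)$ is an involution that fixes $\partial\Omega$ and sends $\Omega$ into $\Omega^-$, so it exchanges the two sides.

We claim that $Q_e$ meets $\Omega^-$. Otherwise $\sigma\equiv x:=\sigma(e)$ on $Q_e$, so the compact fibre $\sigma^{-1}(x)$ has an irreducible component $Y$ of dimension $n-1$. By (T1), the function $\ip{\sigma,x}$ is a submersion along $Y$. Thus $Y$ is a compact connected component of a level set, and a neighbourhood of $Y$ is filled by compact components of nearby level sets. The map $\sigma$ is constant on each of them, although it is generically injective. This proves the claim. Fix $w_0=\gamma(a_0,e)\in\Omega^-$.

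Put $f=(1,\widehat F)$, and take orthogonal complements in $\C^{1+d'}$ with respect to the form $\xi_0\bar\eta_0-\sum_{j\ge1}\xi_j\bar\eta_j$. Let $O$ be the union of $\Omega^-$ with small neighbourhoods of the good points. For $w\in O$, let $E(w)$ be the span of the values of $f$ on the germ of $Q_w$ at $\kappa(w)$, and let $P(w)=E(w)^\perp$. Near any $v\in O$, the space $E(w)$ is spanned by the vectors $\partial_a^\alpha f(\gamma(a,w))|_{a=v'}$, which are antiholomorphic in $w$. So $P$ is a holomorphic vector bundle off a nowhere dense analytic set $\Sigma\subset O$. By Cramer's rule there are holomorphic vector functions $p_j$ on a neighbourhood of $w_0$ that span $P$ off $\Sigma$. Choose a ball $N$ about $e$, with $N\cap\Omega$ connected, so small that the vectors
\begin{equation}\label{eq:vectors}
p_j(\gamma(a,z))\qquad(a\text{ near }a_0)
\end{equation}
are defined for all $z\in N$. They are antiholomorphic in $z$.

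Pick a good point $y\in N\setminus\Sigma$. For $z$ near $y$, let $L(z)$ be the span of the spaces $P(w)$ with $w\in Q_z$ near $y$. For such $w$ we have $z\in Q_w$, hence $f(z)\in E(w)$. Therefore $f(z)\perp L(z)$. Complexifying the identity $|\widehat F|=1$ on $\partial\Omega$ shows that $f(w)\in P(w)$ near $y$, whence $E(y)\subset L(y)$. Since $y\in Q_y$, we obtain
\[
L(y)^\perp\subset P(y)\subset L(y).
\]
So the form vanishes on $L(y)^\perp$. Its signature is $(1,d')$, which forces $\dim L(y)^\perp\le1$. By semicontinuity of rank, $L(z)=f(z)^\perp$ for all $z$ near $y$.

If in addition $z\in\Omega$, then $Q_z\subset\Omega^-$, and $Q_z\setminus\Sigma$ is connected and dense in $Q_z$. By the identity theorem, $L(z)$ is also spanned by the vectors \eqref{eq:vectors}. On an open subset of $N\cap\Omega$, the vector $\widehat F(z)$ is therefore the unique solution of a linear system whose coefficients are holomorphic on $N$. Hence $\widehat F$ extends meromorphically to $N$, and by (R2) it is holomorphic at $e$.

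\emph{Step 4: descent to $V$.} We now know that $\widehat F$ is holomorphic near $\{|\sigma|\le1\}$. So $F$ is weakly holomorphic near $V\cap\overline{\B_d}$, and it is holomorphic by (T2).

Let $x\in V\cap\partial\B_d$, and let $Y$ be a connected component of $\sigma^{-1}(x)$. On the connected set $Y\times Y$ we have $\hat\rho=0$ and $d\hat\rho\ne0$. Near the diagonal, $\rho_{\widehat F}$ vanishes on the manifold $\{\hat\rho=0\}$, again by complexification. By the identity theorem it does so near all of $Y\times Y$, so $\rho_{\widehat F}/\hat\rho$ is holomorphic there. The regular part of a branch of $V$ at $x$ is connected, so it lifts to a neighbourhood of a single $Y$. Thus $\rho_F/\rho$ is weakly holomorphic on $\Delta_x$. Now (T3) provides $u$, and \eqref{eq:hopf} gives $u(x,x)>0$.
\end{proof}

\section{A comparison result}

For a kernel $k$ and a complex measure $\mu$, put $\mu[k]=\iint k(z,w)\,d\mu(z)\,d\bar\mu(w)$. Two positive kernels are \emph{equivalent} if $c\,\phi[k_1]\le\phi[k_2]\le C\phi[k_1]$ for all finitely supported $\phi$. In this case their Hilbert spaces coincide, with equivalent norms.

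The singularities of $V$ are handled by the following lemma. It says that a function vanishing on $\Delta_x$ has, at every scale $\eps$, a representative of size $\eps^2$.

\begin{lem}\label{lem:branch}
Let $V$ have branches $V_1,\dots,V_n$ at $x$, and let $h$ be a sesquiholomorphic germ that vanishes on $\Delta_x$. For every sufficiently small ball $U$ about $x$ there is a constant $C$ with the following property. For $\lambda\in U$ and $0<\eps\le1$, there is a sesquiholomorphic function $\tilde h$ on $U\times U$ that equals $h$ on $(V\cap U)\times(V\cap U)$ and satisfies
\[
|\tilde h(z,w)|\le C\eps^2\omega(z)^{2n+1}\omega(w)^{2n+1},\qquad\omega(z)=1+|z-\lambda|/\eps .
\]
\end{lem}

\begin{proof}
Take a slightly larger ball $U'$ such that, near $\overline{U'}$, all the data are defined and the ideal sheaf of $V_a$ has finitely many generators $g_{aj}$. Let $\mathcal E$ be the Banach space of continuous functions on $\overline{U'}$ that are holomorphic on $U'$, and let $I_a\subset\mathcal E$ consist of those vanishing on $V_a$. Representing functionals by measures, we obtain a bounded sesquilinear form $h(\nu,\nu')=\iint h\,d\nu\,d\bar\nu'$ on $\mathcal E^*$. Integrating one variable at a time shows that
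\begin{equation}\label{eq:null}
h(\nu,\nu')=0\quad\text{if $\nu$ and $\nu'$ both annihilate the same $I_a$.}
\end{equation}

Put $\eta_a=\max_j|g_{aj}(\lambda)|$, and renumber so that $\eta_1\le\dots\le\eta_n$. Division with bounds gives $|f(\lambda)|\le C\eta_k\|f\|$ for $f\in I_1+\dots+I_k$. By the Hahn--Banach theorem there is $\nu_k\in\mathcal E^*$ that annihilates $I_1,\dots,I_k$ and satisfies $\|\nu_k-\delta_\lambda\|\le C\eta_k$, where $\delta_\lambda$ is evaluation at $\lambda$. Put $\beta_z=\delta_z-\nu_1$ and $\gamma_k=\nu_{k-1}-\nu_k$. Then
\[
\|\beta_z\|\le C(\eta_1+|z-\lambda|)\quad(z\in U),\qquad\|\gamma_k\|\le C\eta_k .
\]

If $\eta_k\le\eps$, let $\chi_k=1$. Otherwise let $\chi_k=1-\prod_{a\ge k}g_a/g_a(\lambda)$, where $g_a$ is one of the $g_{aj}$ with $|g_a(\lambda)|=\eta_a$. Each factor of the product differs from $1$ by at most $C|z-\lambda|/\eta_k$. So in both cases
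\[
\chi_k=1\text{ on }V_k\cup\dots\cup V_n,\qquad(\eta_k+\eps)|\chi_k|\le C\eps\,\omega^n\text{ on }U .
\]
For $z,w\in V\cap U$, \eqref{eq:null} gives
\[
h(z,w)=h(\beta_z,\beta_w)+h(\delta_z,\nu_1)+h(\nu_1,\delta_w),\qquad
h(\delta_z,\nu_1)=\sum_{k=2}^nh(\delta_z,\gamma_k).
\]
It also shows that $h(\delta_z,\gamma_k)=h(\beta_z,\gamma_k)$, and that this function vanishes on $V_1\cup\dots\cup V_{k-1}$. The same holds in the second variable. Hence $h$ agrees on $V\times V$ with
\[
\chi_1(z)\overline{\chi_1(w)}\Big(h(\beta_z,\beta_w)+\sum_{k=2}^n\big(\chi_k(z)h(\beta_z,\gamma_k)+\overline{\chi_k(w)}h(\gamma_k,\beta_w)\big)\Big).
\]
This function obeys the required bound, because $|\chi_1|\,\|\beta_z\|\le C\eps\omega^{n+1}$, $|\chi_1|\le C\omega^n$ and $|\chi_k|\,\|\gamma_k\|\le C\eps\omega^n$.
\end{proof}

We shall assemble these local estimates by means of Gaussians, as one does with the Bargmann and FBI transforms. For $z,w\in\C^m$ and $t>0$,
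\begin{equation}\label{eq:gauss}
\Big(\frac t\pi\Big)^m\int_{\C^m}(z-\lambda)^\alpha\,\overline{(w-\lambda)^\alpha}\,e^{-t\ip{z-\lambda,w-\lambda}}\,d\lambda=\frac{\alpha!}{t^{|\alpha|}},
\end{equation}
since both sides are sesquiholomorphic and agree for $z=w$. Put
\[
a_\lambda(z)=\tfrac12(1+|\lambda|^2)-\ip{z,\lambda},\qquad
\Phi_\lambda(z,w)=a_\lambda(z)+\overline{a_\lambda(w)}=\rho(z,w)+\ip{z-\lambda,w-\lambda}.
\]

\begin{lem}\label{lem:mom}
Let $M\ge1$ be an integer, let $0<\delta\le1$, and put $\theta=\delta^2/16$. Let $\mu$ be a complex measure on $\{z\in\C^m:|z|^2\le1+\theta/2\}$, and let $\mu_\lambda$ be its restriction to $B(\lambda,\delta/2)$. For $t\ge1$, define
\[
S(\lambda,t)=\sum_\alpha t^{\min(|\alpha|,M)/2}\,\delta^{-|\alpha|}\Big|\int(z-\lambda)^\alpha e^{-ta_\lambda}\,d\mu_\lambda\Big| .
\]
The following hold with constants depending only on $m$, $M$ and $\delta$.
\begin{enumerate}[label=\normalfont(\alph*)]
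\item If $f$ is sesquiholomorphic on $B(\lambda,\sqrt m\,\delta)^2$ and
\begin{equation}\label{eq:growth}
|f(z,w)|\le(1+\sqrt t\,|z-\lambda|)^M(1+\sqrt t\,|w-\lambda|)^M,
\end{equation}
then $|\mu_\lambda[fe^{-t\Phi_\lambda}]|\le CS(\lambda,t)^2$.
\item $t^m\int S(\lambda,t)^2\,d\lambda\le C\big(\mu[e^{-t\rho}]+e^{-ct}\|\mu\|^2\big)$.
\item For every bounded Borel kernel $q$,
\[
\Big|\mu[qe^{-t\rho}]-\Big(\frac t\pi\Big)^m\int\mu_\lambda[qe^{-t\Phi_\lambda}]\,d\lambda\Big|\le Ce^{-ct}\|q\|_\infty\|\mu\|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expand $f$ about $(\lambda,\lambda)$. Apply Cauchy's estimates in $z$ on the polydisc of radius $\delta/\sqrt t$ if $|\alpha|\le M$, and of radius $\delta$ otherwise. Do the same in $w$. The coefficient of index $(\alpha,\beta)$ is then at most $C$ times the product of the weights of $\alpha$ and $\beta$ in $S$.

(b) The function $\Gamma(\lambda)=\int e^{-t|z-\lambda|^2/8}\,d|\mu|(z)$ has norm at most $C\|\mu\|$ in $L^2(t^md\lambda)$. On the support of $\mu$,
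\begin{equation}\label{eq:size}
|e^{-ta_\lambda(z)}|\le e^{\theta t/4}e^{-t|z-\lambda|^2/2}.
\end{equation}
Write $k=|\alpha|$. Let $b_\alpha$ be the integral in the definition of $S$, and let $\tilde b_\alpha$ be the same integral with $\mu$ in place of $\mu_\lambda$. If $k>\theta t$, then
\[
\delta^{-k}|b_\alpha|\le2^{-k}e^{\theta t/4}\Gamma\le2^{-k/2}e^{-ct}\Gamma,
\]
because $\log2>1/2$. If $k\le\theta t$ and $|z-\lambda|\ge\delta/2$, then $(2|z-\lambda|/\delta)^k\le e^{t|z-\lambda|^2/4}$ and $e^{-t|z-\lambda|^2/8}\le e^{-\theta t/2}$. Hence, for $k\le\theta t$,
\[
\delta^{-k}|b_\alpha-\tilde b_\alpha|\le2^{-k}e^{-\theta t/4}\Gamma .
\]
Together these terms contribute at most $Ce^{-ct}\Gamma$ to $S$. By \eqref{eq:gauss}, the squared norm of $\tilde b_\alpha$ in $L^2(t^md\lambda)$ is $\pi^m\alpha!\,t^{-k}\mu[e^{-t\rho}]$. For $M<k\le\theta t$ we have
\[
t^{M/2}\delta^{-k}(\alpha!\,t^{-k})^{1/2}\le\delta^{-k}k^{M/2}\theta^{(k-M)/2}=\theta^{-M/2}k^{M/2}4^{-k},
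\]
which is summable over $\alpha$. For $k\le M$ the powers of $t$ cancel. Minkowski's inequality now gives (b).

(c) By \eqref{eq:gauss}, the difference vanishes if $\mu_\lambda$ is replaced with $\mu$. By \eqref{eq:size}, this replacement changes the integrand by at most $2\|q\|_\infty e^{-\theta t}\Gamma^2$.
\end{proof}

\begin{thm}\label{thm:comp}
Let $V$ be any variety and put $K=V\cap\overline{\B_d}$. Let $F$ be holomorphic near $K$ in $V$, with $F(V^0)\subset\B_{d'}$. If \eqref{eq:div} holds at every $x\in V\cap\partial\B_d$, then the kernels $1/\rho$ and $1/(\rho+\rho_F)$ are equivalent on $V^0$.
\end{thm}

\begin{proof}
Put $q=\rho_F-\rho$ and $m=d+d'$. For $0\le\tau\le\frac12$, let
\[
\iota_\tau(z)=(\sqrt{1-\tau}\,z,\sqrt\tau\,F(z))\in\C^m,\qquad
\rho_\tau=\rho+\tau q=1-\ip{\iota_\tau z,\iota_\tau w}.
\]
The embedding $\iota_\tau$ has a linear left inverse $\pi_\tau$ of norm at most $\sqrt2$. Let $\phi$ be a finitely supported measure on $V^0$, and put $\Lambda(\tau)=\phi[1/\rho_\tau]$. By Gronwall's inequality it suffices to prove
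\begin{equation}\label{eq:der}
|\Lambda'(\tau)|=|\phi[q/\rho_\tau^2]|\le C\Lambda(\tau).
\end{equation}
All constants below are independent of $\phi$ and $\tau$.

\emph{Step 1: the local form of $q$.} Condition \eqref{eq:div} also holds at points of $V^0$, with $u=\rho_F/\rho$. Near $x\in K$, extend $F$ to a neighbourhood in $\C^d$, and put $h=\rho_F-u\rho$ and $u_\tau=(u-1)/(1-\tau+\tau u)$. Then $h$ vanishes on $\Delta_x$, and
\begin{equation}\label{eq:q}
q=u_\tau\rho_\tau+(1-\tau u_\tau)h .
\end{equation}
Cover $K$ by finitely many balls $U$ for which Lemma~\ref{lem:branch} applies to $h$, and for which $u$ is bounded and has positive real part on $U\times U$. Let $M$ be the largest exponent $2n+1$ that occurs. Choose $\delta\le1$ such that every ball of radius $2\sqrt m\,\delta$ with centre within $2\delta$ of $K$ lies in some $U$. Then choose $r>1$ so close to $1$ that $K'=V\cap r\overline{\B_d}$ lies within $\delta$ of $K$, that $F$ is holomorphic near $K'$, and that $|\iota_\tau|^2\le1+\theta/2$ on $K'$ for all $\tau$, where $\theta=\delta^2/16$. On the diagonal, $\rho_\tau=(1-\tau+\tau u)\rho$, so $|\iota_\tau|>1$ on $K'\setminus K$.

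\emph{Step 2: replacing $\phi$.} We claim that
\begin{equation}\label{eq:HB}
\Big|\int f\,d\phi\Big|\le C\Lambda(\tau)^{1/2}\|f\|_{K'}
\end{equation}
for all $f$ holomorphic near $K'$ in $V$. By compactness it suffices to prove this for $\tau$ near a given $s\in[0,\frac12]$. Choose $R>1$ with $|\iota_s|\ge R^3$ on $V\cap\partial(r\B_d)$. Then $\iota_s$ identifies $K'\cap\{|\iota_s|<R^3\}$ with an analytic subset of $R^3\B_m$. On this set we can therefore write $f=g\circ\iota_s$ with $\|g\|_{R^2\B_m}\le C\|f\|_{K'}$. For $\tau$ near $s$ we have $\iota_s=L\iota_\tau$, where $L$ is linear and $\|L\|\le R$. So $g\circ L$ is bounded on $R\B_m$, and hence in $H^2_m$, by $C\|f\|_{K'}$. The functional $G\mapsto\int G\circ\iota_\tau\,d\phi$ has norm $\Lambda(\tau)^{1/2}$ on $H^2_m$, and \eqref{eq:HB} follows.

By the Hahn--Banach theorem, there is a measure $\mu$ on $K'$ with $\|\mu\|^2\le C\Lambda(\tau)$ that agrees with $\phi$ on functions holomorphic near $K'$.

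\emph{Step 3: the estimate.} Fix $\tau$ and identify $K'$ with $\iota_\tau(K')\subset\C^m$, so that $\rho_\tau$ becomes $\rho$. The non-negative function $\mu[e^{-t\rho}]=\phi[e^{-t\rho}]$ decays exponentially in $t$, and its integral over $(0,\infty)$ is $\Lambda(\tau)$. Moreover,
\begin{equation}\label{eq:laplace}
\phi[q/\rho^2]=\int_0^\infty t\,\mu[qe^{-t\rho}]\,dt .
\end{equation}

Suppose that $\mu_\lambda\ne0$. Then $\pi_\tau\lambda$ is within $2\delta$ of $K$, so $\pi_\tau$ maps $B(\lambda,\sqrt m\,\delta)$ into one of the balls $U$. For $t\ge1$, apply Lemma~\ref{lem:branch} in $U$ with centre $\pi_\tau\lambda$ and $\eps=t^{-1/2}$. Insert the result into \eqref{eq:q}, compose with $\pi_\tau$, and use $\rho=\Phi_\lambda-\ip{z-\lambda,w-\lambda}$. On $(K'\cap B(\lambda,\delta/2))^2$ this gives
\[
q=v_\lambda\Phi_\lambda+t^{-1}f_{\lambda,t},
\]
where $v_\lambda$ does not depend on $t$, and both $v_\lambda$ and $f_{\lambda,t}$ satisfy \eqref{eq:growth} up to a constant factor. Now $\mu_\lambda[v_\lambda\Phi_\lambda e^{-t\Phi_\lambda}]=-\partial_t\,\mu_\lambda[v_\lambda e^{-t\Phi_\lambda}]$. Integration by parts and Lemma~\ref{lem:mom}(a) yield
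\[
\Big|\int_1^Tt^{m+1}\mu_\lambda[qe^{-t\Phi_\lambda}]\,dt\Big|
\le C\Big(S(\lambda,1)^2+T^{m+1}S(\lambda,T)^2+\int_1^Tt^mS(\lambda,t)^2\,dt\Big).
\]
Integrate over $\lambda$ and apply Lemma~\ref{lem:mom}(b). The first term contributes at most $C\|\mu\|^2$, the second tends to $0$ as $T\to\infty$, and the third contributes at most $C(\Lambda(\tau)+\|\mu\|^2)$. By Lemma~\ref{lem:mom}(c), the same bound holds for the part $t\ge1$ of \eqref{eq:laplace}. The part $t\le1$ is at most $C\|\mu\|^2$. Since $\|\mu\|^2\le C\Lambda(\tau)$, this proves \eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $F:V^0\to W^0$ be biholomorphic. By Proposition~\ref{prop:ext}, Theorem~\ref{thm:comp} applies to $F$ and to $F^{-1}$. So both $1/\rho$ and $1/\rho_F$ are equivalent to $1/(\rho+\rho_F)$ on $V^0$. Thus composition with $F$ is an invertible operator between the two Hilbert spaces. Conjugation by this operator is a completely bounded isomorphism $\M_W\to\M_V$, again given by composition with $F$. The components of $F$ and $F^{-1}$ extend holomorphically to neighbourhoods of the closed balls, so they lie in $\A_V$ and $\A_W$. Hence $\A_W$ is mapped onto $\A_V$, and (iii) implies (i) and (ii).

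By \cite[Section 5]{DRS15}, (ii) implies (iii) whenever $V^0$ and $W^0$ are finite unions of irreducible zero sets of multipliers. This is the case by (T1). Indeed, $\{|\sigma|<1\}$ has finitely many components, and for $r>1$ close to $1$ they lie in distinct components of $\{|\sigma|<r\}$.

Finally, an isomorphism $\A_W\to\A_V$ induces a homeomorphism $F:V\cap\overline{\B_d}\to W\cap\overline{\B_{d'}}$ of the character spaces, with components in $\A_V$. By injectivity and the maximum principle, $|F|<1$ at the non-isolated points of $V^0$. Isolated points are sent to isolated points, which lie in $W^0$. The same applies to $F^{-1}$, so (i) implies (iii).
\end{proof}

\section{Arbitrary homogeneous ideals}

In this section, ideals are proper and homogeneous, and $\C[z]/J$ carries the quotient norm from $H^2_d$. Since $\A_J$ need not be semisimple, we begin with automatic continuity.

\begin{lem}\label{lem:auto}
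Every algebra isomorphism $\Psi:\A_I\to\A_J$ is bounded.
\end{lem}

\begin{proof}
The algebra $\A_J$ is a quotient of the noncommutative disc algebra generated by the creation operators $L_i$ \cite{Pop}. Every element $a$ of the latter can be written as $a(0)+\sum L_ia_i$, where $a_i=L_i^*(a-a(0))$ lies in the same algebra. So the ideal $\m\subset\A_J$ generated algebraically by the coordinates has codimension one, and each $\m^n$ is finitely generated and of finite codimension. The same is then true of $\Psi^{-1}(\m^n)$. These ideals are closed, being ranges of bounded operators with finite codimension. Hence $\Psi$ is continuous modulo each $\m^n$.

If $a\in\bigcap\m^n$, then the vector $a1$ is orthogonal to all polynomials. Since $1$ is cyclic and $\A_J$ is commutative, $a=0$. The closed graph theorem finishes the proof.
\end{proof}

For a ball $B$, let $J(B)$ be the ideal generated by $J$ in $\Oh(B)$. It is also the closure of $J$ there. By Macaulay's theorem \cite[Section 4.2]{BH}, there is $D\ge1$ such that every homogeneous ideal of $\C[z_0,\dots,z_d]$ with the same Hilbert function as $J\C[z_0,\dots,z_d]$ is generated in degrees at most $D$. For $J\ne0$, one can take the largest degree of a minimal generator of the lexsegment ideal with that Hilbert function. Put $N=D+2$.

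The next lemma uses two known devices. One is division in a weighted $\ell^1$ norm; compare Shalit \cite{Sha}. The other is passage to degreewise limits of homogenized translates of $J$, which Bruce and Dor-On \cite{BD} use in their proof of the Arveson--Douglas conjecture; see also \cite{DFT}.

\begin{lem}\label{lem:jet}
There is a constant $C$ such that for every ball $B=B(p,r)$ and every bounded $f\in J(B)$, some $g\in J$ of degree at most $N$ has the same $2$-jet at $p$ as $f$ and satisfies $\|g\|_B\le C\|f\|_B$.
\end{lem}

\begin{proof}
It suffices to treat $f\in J$. Indeed, a general $f$ is a uniform limit of such polynomials on $B(p,r/2)$, and the resulting $g$ lie in a finite dimensional space, on which the norms for $B(p,r/2)$ and $B$ are uniformly equivalent. By homogeneity we may take $r=1$.

Suppose that the best constant tends to infinity along centres $p_k$. Let $L^k$ be the image of $J\C[z_0,\dots,z_d]$ under the substitution $z\mapsto z+z_0p_k$. Setting $z_0=1$ identifies its degree $n$ part $L^k_n$ with $\{f(p_k+\cdot):f\in J,\ \deg f\le n\}$. After passing to a subsequence, $L^k_n\to L_n$ in the Grassmannian for every $n$. Then $L=\bigoplus L_n$ is an ideal with the same Hilbert function, and so is its initial ideal for the lexicographic order with $z_0>\dots>z_d$. Thus $L$ has a finite homogeneous Gr\"obner basis $(G_i)$ of degrees at most $D$, with monic leading terms $m_i$.

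Let $\|\sum c_\alpha z^\alpha\|_1=\sum|c_\alpha|\varrho^\alpha$, where $\varrho_j=s^{w_j-w_0}$ and $w_j=(D+1)^{d-j}$. Fix $s$ so large that $\|G_i-m_i\|_1<\frac12\|m_i\|_1$ for all $i$, and $\varrho_j\le1/(2\sqrt d)$ for $j\ge1$. For large $k$ there are $G_i^k\in L^k$, homogeneous of the same degrees, that satisfy the same inequality.

For each monomial $m$ of degree $n$ in the initial ideal, choose a divisor $m_i$ and put $\Theta m=(m/m_i)G_i^k$. This defines a linear map from the span of these monomials to $L^k_n$, with $\|\Theta v-v\|_1\le\frac12\|v\|_1$. So $\Theta$ is injective, hence bijective by equality of dimensions, and $\|\Theta^{-1}\|\le2$.

Now set $z_0=1$. For $f\in J$ we obtain $f(p_k+\cdot)=\sum q_ig_i^k$, where $g_i^k=G_i^k(1,\cdot)$ and
\[
\sum_i\|q_i\|_1\|g_i^k\|_1\le3\|f(p_k+\cdot)\|_1\le3\cdot2^d\|f\|_{B(p_k,1)} .
\]
The last step is Cauchy's estimate. Replacing each $q_i$ with its Taylor polynomial of degree $2$ produces $g$, with a bound independent of $k$. This is a contradiction.
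\end{proof}

\begin{prop}\label{prop:lin}
Let $A$ be an invertible linear map of $\C^d$. Put $I=\{f:f\circ A\in J\}$ and $h(z,w)=\ip{Az,Aw}-\ip{z,w}$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Inequality \eqref{eq:M} holds for some $C$.
\item There are $r,C>0$ such that for each $p\in V(J)$, some $f\in J(B(p,r))$ satisfies $\|h(\cdot,p)-f\|_{B(p,r)}\le C$.
\item The same holds with $r=1$ and with $f\in J$ of degree at most $N$.
\item There is $C$ such that for all $\lambda\in\C^d$ and all linear functionals $\phi$ on $\C[z]$ that annihilate $J$, the vector $\phi(z)=(\phi(z_i))_i$ satisfies
\[
|h(\phi(z),\phi(z))|\le C\sum_{|\alpha|\le N(N+1)}|\phi((z-\lambda)^\alpha)|^2 .
\]
\item The map $\C[z]/I\to\C[z]/J$, $f\mapsto f\circ A$, and its inverse are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h(z,w)=\sum h_{ij}z_i\bar w_j$. The left side of \eqref{eq:M} is the norm of $h(T)=\sum h_{ij}T_iT_j^*$.

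(b)$\Rightarrow$(c). Fix $p\in V(J)$ and put $B_k=B(p,2^k)$. Applying (b) to multiples of $p$ and rescaling, we find $f_k\in J(B_k)$ with $\|h(\cdot,p)-f_k\|_{B_k}\le C4^k$ for $k\ge0$. We may take $f_k=0$ once $2^k\ge|p|$. Lemma~\ref{lem:jet} gives $g_k\in J$ of degree at most $N$, with the $2$-jet of $f_k-f_{k+1}$ at $p$ and with $\|g_k\|_{B_k}\le C4^k$. The finite sum $g=\sum g_k$ has the $2$-jet of $f_0$. So the Taylor coefficients of $h(\cdot,p)-g$ at $p$ of order at most $2$ are bounded. Those of order $j\ge3$ are at most $C\sum_k4^k2^{-jk}\le2C$. As $\deg g\le N$, this gives (c).

(c)$\Rightarrow$(d). Evaluating (c) at $p$ shows that $h(p,p)$ is bounded on the cone $V(J)$, so it vanishes there. Let $p\in V(J)$ be nearest to $\lambda$, and put $v=\phi(z-p)$. Then
\[
h(\phi(z),\phi(z))=h(v,v)+2\operatorname{Re}\big(\overline{\phi(1)}\,\phi(h(\cdot,p)-f)\big),
\]
with $f$ as in (c). This is at most $C\sum_{|\alpha|\le N}|\phi((z-p)^\alpha)|^2$ in modulus. It remains to show that each $(z-p)^\alpha$ with $|\alpha|\le N$ is congruent modulo $J$ to a polynomial of degree at most $N(N+1)$ that is bounded by $C$ on $B(\lambda,1)$.

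This is clear if $R=|\lambda-p|\le1$. Otherwise, apply Lemma~\ref{lem:jet} to $1\in J(B(\lambda,R))$. We get $g\in J$ of degree at most $N$ with $g(\lambda)=1$ and $\|g\|_{B(\lambda,R)}\le C$. By the Schwarz lemma, $|1-g|\le C/R$ on $B(\lambda,1)$. So $(z-p)^\alpha(1-g)^{|\alpha|}$ has the required properties.

(d)$\Rightarrow$(a). Let $\xi$ be a unit vector and $(e_k)$ an orthonormal basis. Summing (d) over the functionals $\phi_k(f)=\ip{f(T)e_k,\xi}$ gives
\[
|\ip{h(T)\xi,\xi}|\le C\sum_{|\alpha|\le N(N+1)}\|(T-\lambda)^\alpha\|^2 .
\]
Thus $\|h(T)\|\le C$ whenever $\|T-\lambda\|\le1$, and scaling gives \eqref{eq:M}.

(a)$\Rightarrow$(b). Let $p\in V(J)$, and let $H$ be the translate of $H^2_d$ to $B=B(p,1)$. For a finite set $Z$ with $p\in Z\subset B$ and for $n\ge1$, consider the subspace of all $f\in H$ whose germ at each $w\in Z$ lies in $J\Oh_w+\m_w^n$, where $\m_w$ is the maximal ideal. This subspace is closed and invariant, has finite codimension, and contains $JH$. Let $P$ be the projection onto its orthogonal complement, and let $T$ be the corresponding compression of the coordinate multipliers.

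Then $T$ is a commuting tuple annihilated by $J$, with $\|T-p\|\le1$. Also $P1=1$ and $T_j^*1=\bar p_j1$. Hence $\|Ph(\cdot,p)\|=\|h(T)1\|\le C$. By Krull's intersection theorem, the subspaces decrease to $H\cap J(B)$ as $Z$ and $n$ grow. So $h(\cdot,p)$ is within distance $C$ of $H\cap J(B)$ in $H$. This gives (b) with $r=\frac12$.

(d)$\Rightarrow$(e). Let $\phi$ be a functional on the homogeneous polynomials of degree $n$ that annihilates those in $J$. Apply it to entire functions through their degree $n$ part, and define $\phi[k]$ as for measures. For $0\le\tau\le1$, let $A_\tau=(1-\tau+\tau A^*A)^{1/2}$ and $\Lambda(\tau)=\phi[e^{\ip{A_\tau z,A_\tau w}}]$. The functionals $\phi_\lambda(f)=\phi(fe^{\ip{A_\tau z,\lambda}-|\lambda|^2/2})$ annihilate $J$. We use \eqref{eq:gauss}, then (d) with centre $A_\tau^{-1}\lambda$, and then \eqref{eq:gauss} again:
\begin{align*}
|\Lambda'(\tau)|&=\pi^{-d}\Big|\int h(\phi_\lambda(z),\phi_\lambda(z))\,d\lambda\Big|\\
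&\le C\sum_{|\alpha|\le N(N+1)}\int|\phi_\lambda((A_\tau z-\lambda)^\alpha)|^2\,d\lambda\le C\Lambda(\tau).
\end{align*}
Hence $\Lambda(0)$ and $\Lambda(1)$ are comparable, uniformly in $n$ and $\phi$. Since $n!\Lambda(0)$ and $n!\Lambda(1)$ are the squared norms of $\phi$ and of $f\mapsto\phi(f\circ A)$, (e) follows by duality.

(e)$\Rightarrow$(b). Let $p\in V(J)$. By (e), there are homogeneous polynomials $f_n$ of degree $n$ with $f_n\circ A-\ip{\cdot,p}^n\in J$ and $\|f_n\|_{H^2_d}\le C|p|^n$. In particular $|f_n(Az)|\le C|p|^n|Az|^n$. Taking $z=p$ and $n\to\infty$ gives $|p|\le|Ap|$. By symmetry, $h(p,p)=0$.

By polarization, $h$ vanishes on $E\times E$ whenever $E$ is the span of an irreducible component of $V(J)$, as in \cite{DRS11}. If $z\in E$ and $p\in E'$ for two such spans, choose $w\in E\cap E'$ within $C|z-p|$ of both points. Then $h(z,p)=h(z-w,p-w)$. Therefore
\begin{equation}\label{eq:quad}
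|h(z,p)|\le C|z-p|^2\qquad(z,p\in V(J)).
\end{equation}
Put $u(z)=e^{-\ip{Az,Ap}}\sum_nf_n(Az)/n!$. Then $u-e^{-h(\cdot,p)}\in J(B)$ for every ball $B$, so $u(p)=1$. Moreover,
\[
|u(z)|\le Ce^{|Az||Ap|-\operatorname{Re}\ip{Az,Ap}}\le Ce^{|A(z-p)|^2/2}.
\]
By the Schwarz lemma and \eqref{eq:quad}, there is $r>0$, independent of $p$, such that $|u-1|\le\frac12$ on $B=B(p,r)$ and $|h(\cdot,p)|\le1$ on $V(J)\cap B$. Let $f=h(\cdot,p)+\log u$. Then $e^f-1\in J(B)$. On $V(J)\cap B$ we have $e^f=1$ and $|f|\le2$, so $f=0$. Hence $(e^f-1)/f$ is a unit at those points, and $f\in J(B)$. Since $|\log u|\le1$ on $B$, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Restricting to the common zeros of the linear forms in $I$ and in $J$ changes neither the normed quotients nor condition (iii). So we may assume that the ideals contain no non-zero linear forms. A linear map that induces an isomorphism of the quotients is then invertible.

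The theorem of Kakariadis and Shalit \cite[Section 3]{KS} (see also \cite[Theorem 1.8]{HS}) states that $\A_I$ and $\A_J$ are boundedly isomorphic if and only if their subproduct systems are similar. This means that there is a graded algebra isomorphism $\C[z]/I\to\C[z]/J$ that is bounded and has a bounded inverse. Such a map has the form $f\mapsto f\circ A$. So Lemma~\ref{lem:auto} and Proposition~\ref{prop:lin} show that (i) implies (iii).

If (iii) holds, Proposition~\ref{prop:lin} gives an invertible operator $H^2_d\ominus I\to H^2_d\ominus J$ that intertwines the compressed multiplications by $f$ and by $f\circ A$. This proves (ii), which implies (i).
\end{proof}

Condition (c) involves only finitely many coefficients, so \eqref{eq:M} is a semialgebraic condition on $A$. In dimension one it becomes particularly simple. For $p\in V(J)$, let $T_pJ=\{v:dg(p)v=0\text{ for all }g\in J\}$.

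\begin{cor}\label{cor:tan}
In the setting of Proposition~\ref{prop:lin}, inequality \eqref{eq:M} implies
\begin{equation}\label{eq:tan}
\ip{Av,Ap}=\ip{v,p}\qquad(p\in V(J),\ v\in T_pJ).
\end{equation}
The converse holds if $\dim V(J)\le1$.
\end{cor}

\begin{proof}
Apply \eqref{eq:M} to $\lambda=p$ and $T=p+\eps vE$, where $E$ is the nilpotent $2\times2$ Jordan block. The upper right entry of $h(T)$ is $\eps h(v,p)$, which gives \eqref{eq:tan}.

Conversely, let $p$ be a unit vector on one of the finitely many lines in $V(J)$. By \eqref{eq:tan}, there is $g\in J$ such that $h(\cdot,p)-g$ vanishes to second order at $p$. For $|s|\ge1$, the polynomial $h(z,sp)-|s|^2g(z/s)$ is then bounded on $B(sp,1)$, uniformly in $s$. For $|s|\le1$ we take $f=0$. Thus (b) holds.
\end{proof}

\begin{exa}
Let $J_a=\ip{(x-ay)y^2}\subset\C[x,y]$ for $a\ge0$. Any two of these ideals correspond under a linear map that is isometric on the zero set. However, the tangent space along the double line is $\C^2$, so a map satisfying \eqref{eq:tan} is unitary and preserves the angle between the two lines. The algebras $\A_{J_a}$ are therefore pairwise non-isomorphic.
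\end{exa}

\begin{exa}
In dimension two, \eqref{eq:tan} is not sufficient. In $\C[s,t,x,y]$, let
\[
J=\ip{x^3,\ xy,\ y^2,\ s^2y-tx^2}\cap\ip{s,t,x}.
\]
Its zero set is the union of the plane $\Pi=\{x=y=0\}$ and the line $\C e_y$. Choose an invertible $A$ with $h(z,w)=\frac12(z_s\bar w_y+z_y\bar w_s)$, and put $I=\{f:f\circ A\in J\}$. Tangent vectors have $v_y=0$ at points of $\Pi$ with $s\ne0$, and $v_s=0$ at non-zero points of the line. So \eqref{eq:tan} holds.

Suppose that some $A'$, with associated form $h'$, satisfies Theorem~\ref{thm:ideal}(iii). Take $T=(n,n^2,E,E^2)$ and $\lambda=(n,n^2,0,0)$, where $E$ is the nilpotent $3\times3$ Jordan block. Then $J$ annihilates $T$, and $\|T-\lambda\|$ does not depend on $n$. The upper right entry of $h'(T)$ is $nh'(e_y,e_s)+n^2h'(e_y,e_t)+O(1)$. It must stay bounded, so $A'e_y\perp A'\Pi$. But the line and the plane in $V(I)$ are not orthogonal, since $\ip{Ae_y,Ae_s}=\frac12$. Hence $\A_I$ and $\A_J$ are not isomorphic.
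\end{exa}

\begin{rem*}
We have removed the two hypotheses of \cite{Har} separately. We do not classify ideals that are neither radical nor homogeneous. Nor do we classify non-transversal varieties, for which Example~\ref{exa:cross} shows that further invariants are needed. For these, Theorem~\ref{thm:comp} applied to $F$ and $F^{-1}$ still gives a sufficient condition for isomorphism.
\end{rem*}

\end{document}
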